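# Similar sublattices and coincidences in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baake and Moody counted the similar sublattices of several four-dimensional lattices and modules by means of quaternions, and asked for a method that works in general. We count the similar submodules and the coincidence isometries of *every* finitely generated subgroup of Euclidean space. The Dirichlet series is a finite sum of Euler products, and the summatory function has an asymptotic formula with explicit exponents and a power-saving error. For rational lattices of dimension at least five, we also give an asymptotic formula for each individual index, decide the existence problem of Conway, Rains and Sloane for all large norms, and count coincidence site lattices. For these lattices, multiplicativity of the coincidence counts is equivalent to class number one.

## 1. Introduction

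### 1.1 The problem

A *module* is a finitely generated subgroup $\Gamma\subset\mathbb R^d$ that spans $\mathbb R^d$. Put $W=\mathbb Q\Gamma$ and $n=\dim_{\mathbb Q}W$. If $n=d$, then $\Gamma$ is a *lattice*. Modules with $n>d$ occur in the theory of quasicrystals. A lattice is *rational* if some multiple of its Gram matrix is rational. We always rescale such a lattice to be integral.

For $M$ commensurate with $\Gamma$, write $\operatorname{ind}M=[\Gamma:\Gamma\cap M]$. The standard counting functions are:

- $f^{\rm sim}(m)$, the number of submodules $\sigma\Gamma\subset\Gamma$ of index $m$, where $\sigma$ is a linear similarity;
- $f^{\rm iso}(m)$, the number of copies $R\Gamma$ with $R\in O(d)$ and $\operatorname{ind}R\Gamma=m$;
- $f^{\rm csl}(m)$, the number of distinct intersections $\Gamma\cap R\Gamma$ of index $m$, called coincidence site lattices or modules.

Thus $f^{\rm iso}$ counts coincidence isometries modulo the point group of $\Gamma$.

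Baake and Moody [BM] computed $f^{\rm sim}$ for $\mathbb Z^4$, $D_4$ and the icosian and cubian rings. They closed by asking how far this generalizes, in particular to root lattices. They noted that no method was known that avoids special features such as quaternion arithmetic.

### 1.2 Previous results

Explicit generating functions are known for many examples with $d\le4$; see [Ba, BHM, BSZ] and the survey [BZ]. That survey describes the results for $d\ge5$ as rudimentary.

Conway, Rains and Sloane [CRS] showed that if a rational lattice $L$ of dimension $2k$ has a sublattice isometric to $\sqrt c\,L$, then the Hilbert symbols satisfy
$$(c,(-1)^k\det L)_p=1\quad\text{for all }p.\tag{1}$$
They proved the converse when $L$ is maximal and alone in its genus. Zeiner [Ze] asked when the counting functions are multiplicative, and whether multiplicativity of $f^{\rm csl}$ implies that of $f^{\rm iso}$.

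Three other lines of work are close to ours.

- **Local counts.** Igusa [Ig], du Sautoy–Lubotzky [dSL] and Bhowmik–Tsuzuki [BhT] study Euler products that count sublattices defined by local conditions, such as maximal sublattices. These do not separate the isometry classes within a genus.
- **Points of bounded height.** These have been counted on tori [BaT] and on semisimple adjoint groups [STT, GMO]. Some cases of Theorem A could be extracted from those papers, notably rational lattices of odd dimension. Our proof adapts their spectral method to arbitrary reductive groups.
- **Hecke equidistribution** [COU, GO]. Chenevier [Ch] proved that $p$-neighbours equidistribute, which is the prime-index case of the second formula in Theorem C. Guilloux [Gu] treated rational orthogonal matrices with a given large denominator, which is close to the case of square $c$ in the first formula.

### 1.3 Results

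Let $\mathcal G$ be the group of similarities (for $f^{\rm sim}$) or isometries (for $f^{\rm iso}$) of $\mathbb R^d$ that preserve $W$. Let $G$ be the identity component of its Zariski closure in $\mathrm{GL}(W)$. If $G=1$, which can happen only for isometries, then $\mathcal G$ is finite. We exclude this case in Theorem A.

Let $Y$ be the set of conjugacy classes of cocharacters $\mu:\mathbb G_m\to G$ over $\overline{\mathbb Q}$. It carries a Galois action. Counting weights with multiplicity, put
$$\ell(\mu)=\text{sum of the positive weights of $\mu$ on }W,$$
$$r(\mu)=\text{sum of the positive weights of $\mu$ on }\operatorname{Lie}G.$$
For isometries, let $\mathcal C=Y\setminus\{0\}$. For similarities, let $\mathcal C$ consist of the nonzero classes with no negative weight on $W$. Define
$$a=\max_{\mu\in\mathcal C}\frac{r(\mu)+1}{\ell(\mu)}.$$
Let $E\subset\mathcal C$ be the set where the maximum is attained, and let $b$ be the number of Galois orbits in $E$. Lemma 2 shows that $E$ is finite and nonempty.

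**Theorem A (all modules).** *Let $\Gamma$ be any module, let $f$ be $f^{\rm sim}$ or $f^{\rm iso}$, and put $D(s)=\sum f(m)m^{-s}$. There is $\delta>0$ such that the following hold.*

1. *For $\operatorname{Re}s>a$, the series is a finite sum*
$$D(s)=\sum_j c_j(s)\prod_{p\notin P}\lambda_{j,p}(s).$$
*Here $P$ is a finite set of primes, $c_j$ is a Dirichlet series involving only primes in $P$, and $\lambda_{j,p}$ is the generating series (4) of Hecke eigenvalues.*
2. *$D(s)$ is meromorphic for $\operatorname{Re}s>a-\delta$. Its only pole there is at $s=a$, and has order exactly $b$.*
3. *For a polynomial $\mathcal P$ of degree $b-1$ with positive leading coefficient,*
$$\sum_{m\le X}f(m)=X^a\,\mathcal P(\log X)+O(X^{a-\delta}).$$

For the similar submodules of the examples in [BM] one finds $a=1$ and $b=2$, in agreement with that paper.

**Theorem B (growth detects rationality).** *Let $L\subset\mathbb R^n$ be a lattice with $n\ge5$, and put $k=\lfloor n/2\rfloor$. Then*
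$$a^{\rm iso}\le n-1,\qquad a^{\rm sim}\le\begin{cases}(k^2-k+2)/n&n\text{ even},\\ (k^2+1)/n&n\text{ odd}.\end{cases}$$
*In either inequality, equality holds if and only if $L$ is rational.*

*If $L$ is rational, then $b^{\rm iso}=1$. Also $b^{\rm sim}=2$ if $4\mid n$ and $\det L$ is a square, and $b^{\rm sim}=1$ otherwise. Moreover, for some $C,\delta>0$,*
$$\sum_{m\le X}f^{\rm csl}(m)=CX^{n-1}+O(X^{n-1-\delta}).$$

Now let $L$ be rational and $V=\mathbb QL$. Write $\operatorname{gen}L$ and $\operatorname{spn}L$ for its genus and spinor genus, regarded as sets of lattices in $V$. Put
$$w=\frac{|O(L)|^{-1}}{\sum_{L'}|O(L')|^{-1}},$$
where $L'$ runs over the isometry classes in $\operatorname{spn}L$.

A similarity has *norm* $c$ if it multiplies inner products by $c$. Let $N(c)$ be the number of similar sublattices of norm $c$. They have index $c^{n/2}$. Choose a similarity $\sigma$ of $V$ of norm $c$, and put
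$$\mathcal S(c)=\{M\in\operatorname{spn}(\sigma L):M\subset L\},\qquad \mathcal T(m)=\{M\in\operatorname{spn}L:\operatorname{ind}M=m\}.$$
If no such $\sigma$ exists, put $\mathcal S(c)=\varnothing$.

**Theorem C (each individual index).** *Let $L$ be rational with $n\ge5$. There is $\delta>0$ such that, for all positive integers $c$ and $m$,*
$$N(c)=w\,|\mathcal S(c)|\,\bigl(1+O_L(c^{-\delta})\bigr),\qquad f^{\rm iso}(m)=w\,|\mathcal T(m)|\,\bigl(1+O_L(m^{-\delta})\bigr).$$
*In particular, a sufficiently large $c$ is the norm of a similar sublattice if and only if $\mathcal S(c)\ne\varnothing$.*

No coprimality condition is imposed on $c$ or $m$.

The main terms are purely local when $\operatorname{gen}L=\operatorname{spn}L$. For $n\ge5$ this holds for all root lattices, unimodular lattices and maximal lattices ([Ca, Ch. 11, Thm. 1.3], [OM, §§91, 102]). In that case the Hasse–Minkowski theorem gives
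$$|\mathcal S(c)|=\prod_p\beta_p(c),$$
where $\beta_p(c)$ counts the sublattices of $L_p$ isometric to $L_p$ with its form multiplied by $c$.

**Corollary.** *If $n\ge5$ and $\operatorname{gen}L=\operatorname{spn}L$, then every sufficiently large $c$ that is the norm of a similar sublattice of each $L_p$ is the norm of a similar sublattice of $L$. If $L$ is maximal of even dimension $n\ge6$, then (1) is sufficient for all large $c$, whatever the class number.*

For the second statement, (1) says that scaling by $c$ does not change the isometry class of $V_p$. The scaled lattice lies in a maximal lattice, and that lattice is isometric to $L_p$.

The word "large" is necessary. Let $O_{23}$ be the shorter Leech lattice, which is unimodular of minimum 3. Then $\mathbb Z\oplus O_{23}$ lies in the genus of $\mathbb Z^{24}$, so $c=2$ is locally possible. But this lattice has a vector of norm 1 and none of norm 2.

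As an example, take the Leech lattice. Then $|\mathcal S(p)|$ is the number of maximal totally singular subspaces of $L/pL$. Hence
$$N(p)=2w\prod_{i=1}^{11}(1+p^i)\,\bigl(1+O(p^{-\delta})\bigr),\qquad w\approx1.515\cdot10^{-5}.$$

**Theorem D (multiplicativity).** *For a rational lattice $L$ with $n\ge5$, the following are equivalent:*

1. *$f^{\rm iso}$ is multiplicative;*
2. *$f^{\rm csl}$ is multiplicative;*
3. *$m\mapsto N(m^2)$ is multiplicative;*
4. *$L$ has class number one.*

*In particular, none of $f^{\rm sim},f^{\rm iso},f^{\rm csl}$ is multiplicative for a rational lattice with $n\ge11$.*

*On the other hand, in every dimension $n\ge4$ there is a non-rational lattice for which $f^{\rm csl}$ is multiplicative and $f^{\rm iso}$ is not.*

So the answer to Zeiner's second question is no in general, and yes for rational lattices with $n\ge5$. The lattices of class number one are listed in [LK].

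We do not compute $\delta$ or the threshold for "large". The one deep analytic input is the decay theorem quoted in §3.2.

## 2. The group and its exponents

**Lemma 1.** *The group $G$ is reductive, and $G(\mathbb Q)$ is a subgroup of finite index in $\mathcal G$. Moreover $\ell>0$ on $\mathcal C$.*

*Proof.* Pull the Euclidean form back along $W\otimes\mathbb R\to\mathbb R^d$ to a semidefinite form $Q$. An element $g\in\mathrm{GL}(W)$ comes from a similarity exactly when $Q\circ g$ is proportional to $Q$. It comes from an isometry exactly when $Q\circ g=Q$. These conditions are Zariski closed. So $\mathcal G$ is the full group of rational points of its closure, and $G(\mathbb Q)$ has finite index in it.

An element of $\mathcal G$ that is unipotent on $W$ is a unipotent similarity of $\mathbb R^d$, hence the identity. A nontrivial unipotent $\mathbb Q$-group has nontrivial rational points, so $G$ is reductive.

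For similarities, $\ell>0$ on $\mathcal C$ because $W$ is faithful. Now let $R\in\mathcal G$ be an isometry, and let $h$ be an irreducible rational factor of its characteristic polynomial on $W$. Then $h(R)$ kills a nonzero vector of $\mathbb R^d$, so $h$ has a root $\alpha$ with $|\alpha|=1$. Since $\bar\alpha=\alpha^{-1}$ is also a root, the roots of $h$ are stable under inversion. Therefore $\det_WR=\pm1$, and $\det_W=1$ on $G$. The weights of any $\mu$ thus sum to zero, and $\ell(\mu)>0$ for $\mu\ne0$. ∎

**Lemma 2.** *The maximum $a$ exists and $E$ is finite. There are $\delta,\eta>0$ such that, uniformly in primes $p$ and real $x\ge a-\delta$,*
$$\sum_{\mu\in\mathcal C\setminus E}p^{\,r(\mu)-x\ell(\mu)}\ll p^{-1-\eta}.\tag{2}$$

*Proof.* Identify $Y$ with the dominant cocharacters of a maximal torus. Cut the dominant chamber by the hyperplanes on which a weight of $W$ vanishes. By Gordan's lemma, $\mathcal C\cup\{0\}$ is a finite union of finitely generated monoids, on each of which $r$ and $\ell$ are additive.

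Let $B$ be the finite set of their nonzero generators. Put $a'=\max_B(r+1)/\ell$ and $e=a'\ell-r$, so that $e\ge1$ on $B$. If $\mu$ is a sum of $t$ generators of one monoid, then
$$e(\mu)\ge t\ge\kappa\,\ell(\mu),\qquad\text{where }\kappa^{-1}=\max_B\ell.$$
It follows that $a=a'$ and $E=\{e=1\}\subset B$.

Since $a$ is rational, the values of $e$ are discrete. So $e\ge1+2\eta$ on $\mathcal C\setminus E$ for some $\eta>0$. For $x\ge a-\delta$ we have $x\ell-r\ge(1-\delta/\kappa)e$. Finally, the number of $\mu$ with $e(\mu)\le t$ grows polynomially in $t$. Taking $\delta$ small gives (2). ∎

## 3. Tools

In this section $G\subset\mathrm{GL}(W)$ is any connected reductive $\mathbb Q$-group, and $\mathbb A_f$ is the ring of finite adeles.

### 3.1 Cartan decompositions

We use two standard facts [Ti, §3], [Ma].

**(L1)** Fix $p$, a compact open subgroup $K_p\subset G(\mathbb Q_p)$ and a maximal split torus $S$. There is a compact set $\Omega$ with
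$$G(\mathbb Q_p)=\bigcup_{\mu\in X_*(S)}\Omega\,\mu(p)\,\Omega.$$
The set $\Omega\mu(p)\Omega$ meets $\ll p^{r(\mu)}$ cosets $gK_p$. The $K_p$-orbit of each such coset has $\gg p^{r(\mu)}$ elements. These constants may depend on $p$.

**(L2)** Suppose that $G$ extends to a reductive subgroup scheme of $\mathrm{GL}(\Gamma_p)$, as it does for almost all $p$. Put $K_p=G(\mathbb Z_p)$. The double cosets are the sets $K_p\mu(p)K_p$, where $\mu$ runs over the Frobenius-fixed classes in $Y$, represented by cocharacters over $\mathbb Z_p$. The Hecke algebra is commutative. Uniformly in $p$ and $\mu$,
$$p^{r(\mu)}\le\deg_p\mu:=|K_p\mu(p)K_p/K_p|=p^{r(\mu)}\bigl(1+O(1/p)\bigr).$$

In (L2), $\Gamma_p$ is the direct sum of its weight spaces. So for $g\in K_p\mu(p)K_p$ we have $[\Gamma_p:\Gamma_p\cap g\Gamma_p]=p^{\ell(\mu)}$. Also, $g\Gamma_p\subset\Gamma_p$ exactly when $\mu$ has no negative weight.

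Both lower bounds already hold for orbits under unipotent elements of $K_p$. Indeed, let $U_\mu$ be the unipotent group whose Lie algebra is the positive part for $\mu$. Conjugation by $\mu(p)$ multiplies Haar measure on $U_\mu(\mathbb Q_p)$ by $p^{-r(\mu)}$.

### 3.2 Automorphic functions

Let $\mathcal A=\mathcal A(G)$ be the space of complex functions on $G(\mathbb Q)\backslash G(\mathbb A_f)$ that are right invariant under some compact open subgroup. The group $G(\mathbb A_f)$ acts by right translation.

By Borel's finiteness theorems [PR, Ch. 5], each $\mathcal A^K$ is finite-dimensional, and $\mathcal A$ has an invariant integral of total mass one. The integral is inherited from $G(\mathbb Q)\backslash G(\mathbb A)$ modulo the connected real split centre. Thus $\mathcal A$ is admissible and unitary, so it is a direct sum of irreducible representations. The trivial representation occurs once, so the normalized invariant integral is unique.

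The following is a consequence of [GMO, Theorem 1.11], which rests on work of Clozel and of Oh.

**Decay theorem.** *Let $H$ be the restriction of scalars to $\mathbb Q$ of a connected absolutely almost simple group over a number field. There is $u<\infty$ such that, whenever $\varphi\in\mathcal A(H)$ is orthogonal to all automorphic characters of $H(\mathbb A)$, the function $h\mapsto\langle h\varphi,\varphi\rangle$ lies in $L^u(H(\mathbb A_f))$. If $H$ is simply connected, the only automorphic character is the trivial one.*

We use it through the following inequality.

**Lemma 3.** *Let $\varphi$ be a vector in a unitary representation of $H(\mathbb A_f)$, fixed by a compact open subgroup $K'$. Suppose $\langle h\varphi,\varphi\rangle\in L^u$, with $u\ge1$. If the cosets $h_1K',\dots,h_tK'$ are distinct, then*
$$\Big\|\sum_jh_j\varphi\Big\|\ll_{\varphi,K'}t^{1-1/(2u)}.$$

*Proof.* For fixed $i$ the cosets $h_i^{-1}h_jK'$ are distinct. Hölder's inequality gives $\sum_j|\langle h_i^{-1}h_j\varphi,\varphi\rangle|\ll t^{1-1/u}$. Now sum over $i$. ∎

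### 3.3 Hecke eigenvalues

Write the simply connected cover of $G^{\rm der}$ as $\prod H_i$, with each $H_i$ almost simple over $\mathbb Q$. The group $G$ acts on each $H_i$ by conjugation.

Fix a compact open subgroup $K=\prod K_p$ and an irreducible $\pi\subset\mathcal A$ with $\pi^K\ne0$. Let $J$ be the set of $i$ for which $H_i(\mathbb A_f)$ acts nontrivially on $\pi$. Let $G_\pi$ be the identity component of the kernel of $G\to\prod_{i\in J}H_i^{\rm ad}$.

For almost all $p$, (L2) applies to $K_p$. The operator
$$T_{p,\mu}\varphi=\sum_{g\in K_p\mu(p)K_p/K_p}g\varphi$$
is then central in the Hecke algebra of $K$. It therefore acts on $\pi^K$ by a scalar $\tau_p(\mu)$, and $|\tau_p(\mu)|\le\deg_p\mu$. The next two lemmas show that this scalar is either small or given by a Hecke character.

**Lemma 4.** *There is $\eta>0$ such that $\tau_p(\mu)\ll p^{r(\mu)-\eta}$ for almost all $p$ and all $\mu$ that do not factor through $G_\pi$.*

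*Proof.* Fix $0\ne\varphi\in\pi^K$ and $H=H_i$ with $i\in J$. We first show that $\langle h\varphi,\varphi\rangle\in L^u(H(\mathbb A_f))$.

For $\Phi\in\mathcal A$ and $x\in G(\mathbb A_f)$, define $\Phi_x\in\mathcal A(H)$ by $\Phi_x(y)=\Phi(yx)$. Put $(\mathsf E\Phi)(x)=\int\Phi_x$. Since $G$ normalizes $H$, the map $\mathsf E$ is an equivariant endomorphism of $\mathcal A$ whose image is fixed by $H(\mathbb A_f)$. It therefore kills $\pi$, so each $\varphi_x$ has mean zero. By the decay theorem, the function $m_x(h)=\langle h\varphi_x,\varphi_x\rangle$ lies in $L^u$.

Uniqueness of the invariant integral gives $\int\mathsf E\Phi=\int\Phi$. Apply this to $\Phi=(h\varphi)\bar\varphi$. Let $x_j$ represent the finitely many double cosets in $G(\mathbb Q)\backslash G(\mathbb A_f)/K$, and let $w_j$ be their measures. Since $\varphi_{x_jy}=\varphi_{x_j}$ for $y\in K$, we obtain
$$\langle h\varphi,\varphi\rangle=\sum_jw_j\int_Km_{x_j}(x_jyhy^{-1}x_j^{-1})\,dy.$$
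This lies in $L^u$ by Minkowski's inequality.

Given $\mu$, choose $i\in J$ such that $\mu$ acts nontrivially on $H=H_i$, and put $g=\mu(p)$. Let $y_1,\dots,y_t$ represent
$$H(\mathbb Z_p)\big/\bigl(H(\mathbb Z_p)\cap gH(\mathbb Z_p)g^{-1}\bigr).$$
The remark on $U_\mu$ in §3.1 gives $t\ge p$. The elements $h_j=g^{-1}y_jg$ lie in distinct cosets of $H(\mathbb Z_p)$. If $\mathsf P$ denotes averaging over $K_p$, then
$$\frac{T_{p,\mu}\varphi}{\deg_p\mu}=\mathsf Pg\varphi=\mathsf P\Big(\frac1t\sum_jy_jg\varphi\Big)=\mathsf Pg\Big(\frac1t\sum_jh_j\varphi\Big).$$
By Lemma 3 the norm of this vector is $\ll p^{-1/(2u)}$, with a constant independent of $p$. ∎

Let $O\subset Y$ be a Galois orbit, and let $F$ be the field of definition of one of its members $\mu$. For almost all $p$, the Frobenius-fixed members of $O$ correspond to the embeddings $F\to\mathbb Q_p$. They therefore correspond to the degree-one primes $\mathfrak p\mid p$ of $F$. Denote them by $\mu_{\mathfrak p}$.

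**Lemma 5.** *If $\mu$ factors through $G_\pi$, there is a finite-order Hecke character $\psi_O$ of $F$ such that*
$$\tau_p(\mu_{\mathfrak p})=\psi_O(\mathfrak p)\deg_p\mu_{\mathfrak p}$$
*for almost all degree-one primes $\mathfrak p$.*

*Proof.* The construction is that of the reciprocity map for Shimura varieties [De, §2.4].

The commutator map of $G$ lifts to $\prod H_i$. So the commutator of an element of $G(\mathbb A_f)$ with an element of $G_\pi(\mathbb A_f)$ comes from $\prod_{i\notin J}H_i(\mathbb A_f)$, and acts trivially on $\pi$. By Schur's lemma, $G_\pi(\mathbb A_f)$ acts on $\pi$ by a character $\chi$ with open kernel. Hence
$$\tau_p(\mu_{\mathfrak p})=\chi(\mu_{\mathfrak p}(p))\deg_p\mu_{\mathfrak p}.$$
Choosing $\varphi\in\pi$ with $\varphi(1)\ne0$ shows that $\chi$ is trivial on $G_\pi(\mathbb Q)$.

Take a $z$-extension $1\to Z\to G'\to G_\pi\to1$ [Ko, §1]. This means that $Z$ is a central torus, $X_*(Z)$ is a permutation module, and $G'^{\rm der}$ is simply connected. Thus $G'^{\rm der}=\prod_{i\notin J}H_i$. Put $A=G'/G'^{\rm der}$.

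By the theorems of Lang and Kneser, the map $G'(\mathbb A_f)\to A(\mathbb A_f)$ is open and surjective. By the Hasse principle for simply connected groups, the image of $G'(\mathbb Q)$ contains $A(\mathbb Q)\cap A(\mathbb R)^\circ$; see [PR, Ch. 6]. So $\chi$ induces a character $\chi_A$ of $A(\mathbb A_f)$ that has open kernel and is trivial on $A(\mathbb Q)\cap A(\mathbb R)^\circ$.

The lifts of the class $\mu$ to $G'$ form a torsor under $X_*(Z)$. Since $H^1(F,X_*(Z))=0$, some lift is defined over $F$. Its image in $A$ is a cocharacter $\nu$ over $F$. Composing with the norm gives a $\mathbb Q$-morphism
$$\rho:\operatorname{Res}_{F/\mathbb Q}\mathbb G_m\longrightarrow\operatorname{Res}_{F/\mathbb Q}A_F\longrightarrow A.$$
The character $\psi_O=\chi_A\circ\rho$ has open kernel and is trivial on totally positive elements of $F^\times$. It is therefore a ray class character.

For a degree-one prime $\mathfrak p$, let $\nu_{\mathfrak p}$ be the corresponding conjugate of $\nu$. The cocharacter $\mu_{\mathfrak p}$ has a lift to $G'$ with image $\nu_{\mathfrak p}$. This lift is unique, because $X_*(Z)\to X_*(A)$ is injective, so it is defined over $\mathbb Q_p$. Hence $\chi(\mu_{\mathfrak p}(p))=\chi_A(\nu_{\mathfrak p}(p))=\psi_O(\mathfrak p)$. ∎

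## 4. Proof of Theorem A

For a full $\mathbb Z$-lattice $M\subset W$, put $h_s(M)=(\operatorname{ind}M)^{-s}$. In the similarity problem, put $h_s(M)=0$ instead if $M\not\subset\Gamma$. Then
$$D(s)=\sum_{M\in\mathcal G\Gamma}h_s(M).$$
By Lemma 1, $\mathcal G\Gamma$ is a finite disjoint union of orbits $G(\mathbb Q)\Lambda$. Let $D_\Lambda(s)$ be the sum of $h_s$ over such an orbit.

**Step 1: an Euler product of operators.** Let $K=\prod K_p$ be the joint stabilizer of $\Gamma$ and $\Lambda$ in $G(\mathbb A_f)$. Let $\iota$ be its index in the stabilizer of $\Lambda$. Let $\varphi_0\in\mathcal A^K$ be the indicator function of $\{g:g\Lambda\in G(\mathbb Q)\Lambda\}$.

The function $g\mapsto h_s(g\Lambda)$ is bi-$K$-invariant, and it is a product of local functions $h_{s,p}$. Subject to the absolute convergence checked below,
$$D_\Lambda(s)=\iota^{-1}\Big(\prod_pZ_p(s)\,\varphi_0\Big)(1),\qquad Z_p(s)=\sum_{g\in G(\mathbb Q_p)/K_p}h_{s,p}(g)\,g.\tag{3}$$

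Decompose $\varphi_0$ as a finite sum of vectors in spaces $\pi^K$, with $\pi$ irreducible. Choose a finite set $P$ of primes outside which $\Lambda_p=\Gamma_p$, fact (L2) applies, and Lemmas 4 and 5 hold for these $\pi$ and all orbits in $E$. For $p\notin P$, the operator $Z_p(s)$ acts on $\pi^K$ by the scalar
$$\lambda_{\pi,p}(s)=1+\sum_{\substack{\mu\in\mathcal C\\ \text{Frobenius-fixed}}}\tau_p(\mu)\,p^{-\ell(\mu)s}.\tag{4}$$

**Step 2: primes in $P$.** Suppose $g\in\Omega\mu(p)\Omega$ and $h_{s,p}(g)\ne0$. Since $\Omega$ is compact, the local index of $g\Lambda_p$ is $\asymp p^{\ell(\mu)}$.

In the similarity problem, the weights of $\mu$ are also bounded below. Adding a fixed scalar cocharacter therefore moves $\mu$ into $\mathcal C$. This leaves $r$ unchanged and changes $\ell$ by $O(1)$.

Each class in $Y$ contains boundedly many elements of $X_*(S)$. So (L1) and (2) show that $Z_p(s)$ converges absolutely and is bounded for $\operatorname{Re}s\ge a-\delta$.

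Together with (L2) and (2), this proves that (3) converges absolutely for $\operatorname{Re}s>a$. Part 1 follows.

**Step 3: continuation.** Let $O$ run over the Galois orbits in $E$ that factor through $G_\pi$. Write $r_O,\ell_O$ for the values of $r,\ell$ on $O$. Recall that $a\ell-r=1$ on $E$.

After decreasing $\delta$ and $\eta$, Lemmas 2, 4 and 5 give, for $\operatorname{Re}s\ge a-\delta$,
$$\lambda_{\pi,p}(s)=1+\sum_O\ \sum_{\substack{\mathfrak p\mid p\\ \deg\mathfrak p=1}}\psi_O(\mathfrak p)\,p^{r_O-\ell_Os}+O(p^{-1-\eta}).$$
Comparing Euler factors, we obtain
$$\prod_{p\notin P}\lambda_{\pi,p}(s)=R_\pi(s)\prod_OL(\ell_Os-r_O,\psi_O).\tag{5}$$
Here $R_\pi$ is an absolutely convergent product, holomorphic and bounded in this half-plane.

Each Hecke $L$-function in (5) has polynomial growth in vertical strips, and has at most a simple pole, located at $s=a$. So $D(s)$ continues meromorphically, with polynomial growth. Its only possible pole is at $s=a$, of order at most $b$.

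**Step 4: the order is exactly $b$.** The leading terms from different $\pi$ could conceivably cancel. To exclude this, consider
$$D^{\rm ad}(s)=\sum_{M\in G(\mathbb A_f)\Gamma}h_s(M).$$
This is (3) with $\Lambda=\Gamma$ and $\varphi_0$ replaced by $1$. For the trivial representation, all $b$ orbits occur in (5), all $\psi_O$ are trivial, and all local factors are positive at $s=a$. So $D^{\rm ad}$ has a pole of order exactly $b$.

The set $G(\mathbb A_f)\Gamma$ is a finite union of orbits $G(\mathbb Q)\Lambda'$. Fix one, and choose a positive integer $t$ with $t\Gamma\subset\Lambda'\subset t^{-1}\Gamma$. For each $M$ in this orbit, choose $\gamma\in G(\mathbb Q)$ with $M=\gamma\Lambda'$. Put $M'=t\gamma\Gamma$ in the similarity problem, and $M'=\gamma\Gamma$ in the isometry problem.

If $h_s(M)\ne0$, then $M'$ is counted by $D$, and $\operatorname{ind}M'\ll\operatorname{ind}M$. The map $M\mapsto M'$ has fibres of bounded size, because $t\gamma\Gamma\subset M\subset t^{-1}\gamma\Gamma$. Hence $D^{\rm ad}(x)\ll D(x)$ for real $x\in(a,a+1]$. This proves part 2.

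Part 3 follows from the Tauberian theorem for Dirichlet series with nonnegative coefficients that continue, with polynomial growth, past a single pole [CT, Appendix A]. We may have to decrease $\delta$ once more. ∎

## 5. The exponents of lattices

We prove Theorem B, except for the count of coincidence site lattices. Let $n\ge5$.

**Rational lattices.** Here $G$ is $\mathrm{SO}(V)$ or the connected similitude group $\mathrm{GSO}(V)$. A cocharacter has weights $v/2\pm\lambda_i$ for $1\le i\le k$, together with $v/2$ if $n$ is odd. We arrange that $\lambda_1\ge\dots\ge\lambda_k\ge0$. Summing over the positive roots gives
$$r(\mu)=\sum_{i=1}^k(n-2i)\lambda_i\ \ge\ \sum_{i=1}^k\lambda_i.\tag{6}$$

For isometries, $v=0$ and $\ell=\sum\lambda_i$. So $(r+1)/\ell\le n-2+1/\ell$. The maximum is $n-1$, attained only at $\lambda=(1,0,\dots,0)$.

For similarities, $\lambda_1\le v/2$ and $\ell=nv/2$. So
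$$\frac{r+1}{\ell}\le\frac{k(n-k-1)}n+\frac2{nv}.$$
If $n$ is odd, then $v$ is even. The maximum is attained only at $v=2$, $\lambda=(1,\dots,1)$.

If $n$ is even, the maximum is attained only at $v=1$, $\lambda=(\frac12,\dots,\frac12)$. This gives two conjugacy classes, one for each family of maximal isotropic subspaces. They are Galois-fixed exactly when $(-1)^k\det L$ is a square. This yields the stated values of $a$ and $b$.

**Arbitrary lattices.** Let $Q$ be the Euclidean form, and write $Q\circ g=\nu(g)Q$ for $g\in G$. The character $\nu$ satisfies $\nu^n=\det^2$. The character group of $G$ is torsion-free, so $\nu$ is defined over $\mathbb Q$.

The space of forms $Q'$ with $Q'\circ g=\nu(g)Q'$ is thus defined over $\mathbb Q$. It contains $Q$, so it contains a positive definite rational form $Q_0$. Hence $G\subset G_0$, where $G_0$ is $\mathrm{GSO}(Q_0)$ or $\mathrm{SO}(Q_0)$. Since $r_G\le r_{G_0}$, the inequalities of Theorem B follow.

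Suppose equality holds. Then some cocharacter $\mu$ of $G$ is extremal for $G_0$ and satisfies $r_G(\mu)=r_{G_0}(\mu)>0$. So $\operatorname{Lie}G$ contains all positive weight spaces of $\mathfrak{so}(Q_0)$. Since $G$ is reductive, it also contains the negative ones. These spaces generate a nonzero ideal of the simple algebra $\mathfrak{so}_n$. Thus $G\supset\mathrm{SO}(Q_0)$, and $Q$ is proportional to $Q_0$. So $L$ is rational. ∎

## 6. Proof of Theorem C

From now on $L$ is an integral lattice with $n\ge5$. Put $\Delta=8\det L$, $H=\mathrm{SO}(V)$ and $K=\prod\mathrm{SO}(L_p)$. Each $L_p$ has an automorphism of determinant $-1$, so $\operatorname{gen}L=H(\mathbb A_f)L$. Fact (L2) applies to $\mathrm{SO}(V)$ and $\mathrm{GSO}(V)$ at every $p\nmid\Delta$.

**Proposition 6.** *There is $\delta>0$ with the following property. Let $\sigma$ be a similarity of $V$, and let $\mathcal S\subset\operatorname{spn}(\sigma L)$ be finite and $K$-stable. Then*
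$$\#\{M\in\mathcal S:M\cong\sigma L\}=w|\mathcal S|+O_L(|\mathcal S|^{1-\delta}),$$
*uniformly in $\sigma$ and $\mathcal S$.*

*Proof.* Define $\varphi\in\mathcal A(H)^K$ by
$$\varphi(g)=\mathbf 1[gL\cong L]-w\,\mathbf 1[gL\in\operatorname{spn}L].$$
The proper class of a lattice $L'$ has measure proportional to $|\mathrm{SO}(L')|^{-1}$. So its full class has measure proportional to $2|O(L')|^{-1}$. The set $\operatorname{spn}L$ is either one proper spinor genus, or two that are exchanged by a reflection of $V$. A reflection preserves isometry classes and these weights. Hence $\varphi$ has mean zero on each proper spinor genus.

Each $V_p$ is isotropic, so $\mathrm{Spin}(V_p)$ is perfect. The group $H(\mathbb R)$ is also perfect. Therefore every automorphic character trivial on $K$ is constant on proper spinor genera. It follows that $\varphi$ is orthogonal to all automorphic characters, and the decay theorem applies.

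Write $\sigma^{-1}\mathcal S=\{h_1L,\dots,h_tL\}$, where $t=|\mathcal S|$, and put $\Psi=\sum_jh_j\varphi$. The error term in the proposition is exactly $\Psi(1)$. Lemma 3 gives $\|\Psi\|\ll t^{1-1/(2u)}$.

Since $\mathcal S$ is $K$-stable, $\Psi$ is constant on $H(\mathbb Q)\,\sigma^{-1}K\sigma$. Conjugation by $\sigma$ is a $\mathbb Q$-automorphism of $H$. So this set has the same measure as $H(\mathbb Q)K$, which is positive and independent of $\sigma$. Therefore $|\Psi(1)|\ll\|\Psi\|$. ∎

The set $\mathcal T(m)$ is $K$-stable, and so is $\mathcal S(c)$. Indeed, conjugation by $\sigma$ preserves spinor norms on each $\mathrm{SO}(V_p)$. So $K$ has the same spinor norms as the stabilizer $\sigma K\sigma^{-1}$ of $\sigma L$, and hence preserves $\operatorname{spn}(\sigma L)$.

Theorem C now follows from Proposition 6 and the next lemma.

**Lemma 7.** *If $\mathcal T(m)\ne\varnothing$, then $|\mathcal T(m)|\gg m$. If $\mathcal S(c)\ne\varnothing$, then $|\mathcal S(c)|\gg c^{1/8}$.*

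*Proof.* Take $M$ in one of these sets. Using (L1) for $p\mid\Delta$ and (L2) otherwise, write
$$M_p=\omega\,\mu_p(p)\,\omega'L_p.$$
The size of a $K$-orbit is the product of the sizes of the local orbits. So the orbit of $M$ has $\gg\prod_pp^{r(\mu_p)}$ elements.

For $M\in\mathcal T(m)$ we have $m\asymp\prod p^{\ell(\mu_p)}$, and $r\ge\ell$ by (6). This proves the first claim.

Let $M\in\mathcal S(c)$, and describe $\mu_p$ by $v$ and $\lambda$ as in §5. Then $v=\operatorname{ord}_pc$ for $p\nmid\Delta$, and $v=\operatorname{ord}_pc+O(1)$ for $p\mid\Delta$.

We may replace $\mu_p$ by $\mu_p+\nu$, where $\nu$ is a cocharacter of the split torus in $\mathrm{SO}(V_p)$ and $\nu(p)$ has trivial spinor norm. This does not change the spinor genus of $M$. The new local lattice still lies in $L_p$ provided all weights of $\mu_p+\nu$ are at least a certain constant. For $p\nmid\Delta$ that constant is $0$. We use this freedom as follows.

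- Suppose $v\ge8$, and suppose that $v$ is sufficiently large if $p\mid\Delta$. If $\lambda_1\ge v/8$, make no change. Otherwise increase $\lambda_1$ by $2\lfloor v/8\rfloor$, using a hyperbolic plane in $V_p$. Then $v/8\le\lambda_1\le3v/8$, and all weights are at least $v/8$. In both cases $r\ge v/8$ by (6).
- Suppose $p\nmid\Delta$ and $0<v<8$. If $\lambda\ne0$, then $r\ge1$. If $\lambda=0$, then $v\ge2$, and we replace $\lambda$ by $(1,1,0,\dots,0)$. This is possible because $V_p$ has Witt index at least 2. Again $r\ge1>v/8$.

In the remaining cases, either $v=0$, or $p\mid\Delta$ and $v$ is bounded. The modified lattice lies in $\mathcal S(c)$, and its $K$-orbit has $\gg c^{1/8}$ elements. ∎

## 7. Coincidence site lattices and multiplicativity

We need two classical observations.

**(a)** Let $M=gL$, where $g\in H(\mathbb A_f)$ is trivial at the primes dividing $\Delta$. Let $t$ be the product of the primes at which the spinor norm $\theta(g_p)$ has odd valuation. If $t\equiv1\pmod\Delta$, then $M\in\operatorname{spn}L$.

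Indeed, $\theta(g)/t$ is a square at the primes dividing $\Delta$, and a unit times a square elsewhere. So it is a spinor norm from $K$. The positive rational number $t$ is a spinor norm from $H(\mathbb Q)$. See [OM, 92:5, 101:8, 102:7].

**(b)** Let $p\nmid\Delta$. Suppose that $M_p$ is unimodular and that $I=L_p\cap M_p$ has index $p$ in $L_p$. Then $I$ determines $M_p$.

Indeed, $I^*/I$ is a hyperbolic plane over $\mathbb F_p$, whose only isotropic lines are $L_p/I$ and $M_p/I$.

These $M_p$ are the $p$-neighbours. They form the double coset of $\lambda=(1,0,\dots,0)$, whose Hecke operator we denote by $T_p$. There are at least $p^{n-2}$ of them, and the elements of this double coset have spinor norm of odd valuation. By (b), $f^{\rm csl}(m)=f^{\rm iso}(m)$ whenever $m$ is squarefree and prime to $\Delta$.

### End of the proof of Theorem B

Use the notation of §4 for $G=H$ and $\Lambda=\Gamma=L$, so that $a=n-1$. Enlarge $P$ so that it contains the divisors of $\Delta$, works for all constituents of $\mathcal A^K$, and gives $\|p^{-s}T_p\|\le\frac12$ for $p\notin P$ and $\operatorname{Re}s\ge a-\delta$.

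Write $m=m_0m_1$, where $m_1$ is the product of the primes $p\notin P$ that divide $m$ exactly once. For $L'\in\operatorname{gen}L$, let $\Phi_{m_0}(L')$ be the number of distinct sublattices $L'\cap M$ of index $m_0$ in $L'$, where $M\cong L$. Then $\Phi_{m_0}\in\mathcal A^K$, and
$$0\le\Phi_{m_0}\le B(m_0):=\#\{M\in\operatorname{gen}L:\operatorname{ind}M=m_0\}.$$

Given a coincidence site lattice $L\cap M$ of index $m$, let $L'$ agree with $M$ at the primes dividing $m_1$, and with $L$ elsewhere. By (b), the rule
$$L\cap M\longmapsto(L',\,L'\cap M)$$
is well defined. It is a bijection onto the pairs $(L',I)$ in which $L'\in\operatorname{gen}L$ has $\operatorname{ind}L'=m_1$ and $I$ is counted by $\Phi_{m_0}(L')$. The inverse sends $(L',I)$ to $L\cap I$. Therefore
$$\sum_m\frac{f^{\rm csl}(m)}{m^s}=\Big(U(s)\sum_{m_0}m_0^{-s}\prod_{p\mid m_0,\ p\notin P}(1+p^{-s}T_p)^{-1}\,\Phi_{m_0}\Big)(1),$$
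where $U(s)=\prod_{p\notin P}(1+p^{-s}T_p)$.

The function $B$ is multiplicative, and each inverse has norm at most 2. So (2) and Step 2 of §4 show that the sum over $m_0$ converges absolutely and is bounded for $\operatorname{Re}s\ge a-\delta$. Step 3 applies unchanged to $U(s)$. Hence the series continues with polynomial growth and at most a simple pole, at $s=n-1$.

For large squarefree $m\equiv1\pmod\Delta$, observations (a) and (b) together with Theorem C give $f^{\rm csl}(m)\gg m^{n-2}$. These $m$ have positive density, so the pole is present. The Tauberian theorem completes the proof. ∎

### Proof of Theorem D

Suppose $L$ has class number one. Then being isometric to $L$, or to $mL$, is a local condition. The sets counted in statements 1–3 are products of local sets, each depending only on the $p$-part of $m$. So all three functions are multiplicative.

Conversely, take distinct primes $p,p'\equiv1\pmod\Delta$. By (a), the spinor condition is automatic in $\mathcal T(m)$ and $\mathcal S(m^2)$ for $m\in\{p,p',pp'\}$. Hence
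$$|\mathcal T(pp')|=|\mathcal T(p)|\,|\mathcal T(p')|>0,\qquad|\mathcal S(p^2p'^2)|=|\mathcal S(p^2)|\,|\mathcal S(p'^2)|>0.$$
By (b), $f^{\rm csl}=f^{\rm iso}$ at these three values of $m$.

Let $p,p'\to\infty$ and apply Theorem C. Each of statements 1–3 gives $w=w^2$. So $w=1$, and the spinor genus of $L$ is a single class. For $n\ge5$, Earnest and Hsia [EH] proved that the genus is then a single class too.

Watson proved that class number one forces $n\le10$; see [LK]. Multiplicativity of $f^{\rm sim}$ implies statement 3, because $N(m^2)=f^{\rm sim}(m^n)$. This proves the assertion for $n\ge11$.

Finally, let $n\ge4$. Give $\mathbb R^n$ the form $\sum t_ix_i^2$, where the $t_i>0$ are linearly independent over $\mathbb Q$. Put
$$\Gamma=\mathbb Z^n+\mathbb Z\,\frac{e_1+e_2+e_3}3+\mathbb Z\,\frac{e_2+e_3+e_4}5.$$
A rational isometry preserves each $x_i^2$, so it is a sign change $\varepsilon$. It fixes $\Gamma_3$ exactly when $\varepsilon_1=\varepsilon_2=\varepsilon_3$. It fixes $\Gamma_5$ exactly when $\varepsilon_2=\varepsilon_3=\varepsilon_4$. It fixes every other $\Gamma_p$. If it moves $\Gamma_p$, then $\Gamma_p\cap\varepsilon\Gamma_p=\mathbb Z_p^n$.

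There are eight copies $\varepsilon\Gamma$, and the only nonzero values of the two functions are these:

| $m$ | 1 | 3 | 5 | 15 |
|---|---|---|---|---|
| $f^{\rm csl}(m)$ | 1 | 1 | 1 | 1 |
| $f^{\rm iso}(m)$ | 1 | 1 | 1 | 5 |

So $f^{\rm csl}$ is multiplicative and $f^{\rm iso}$ is not. ∎
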